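\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Bases for $k$-morph correspondences]{Bases for $k$-morph
correspondences: a short proof of functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumjian, Pask and Sims attached a $C^*$-correspondence to each
suitably regular $k$-morph between higher-rank graphs, and proved
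that this makes $\Lambda \mapsto C^*(\Lambda)$ into a functor. We
give a short elementary proof. The correspondence of a $k$-morph
$X$ is characterised by having an orthogonal basis, indexed by $X$,
which obeys the commutation rule of $X$. The tensor product of two
such bases is a basis of the same kind for the fibred product. The
argument uses no uniqueness theorem, Morita theory or product
system, and it needs no regularity of the range and source maps of
$X$. The same bases identify the algebra of an endomorph skew graph
with a Cuntz-Pimsner algebra.
\end{abstract}

\maketitle

\section{Introduction}

Higher-rank graphs and their $C^*$-algebras were introduced in
\cite{KP}. In \cite{KPS}, Kumjian, Pask and Sims organised
$k$-graphs into a category whose arrows are isomorphism classes of
\emph{$k$-morphs}. A $\Lambda$--$\Gamma$ morph is a set $X$ together
with a rule $x\gamma = \lambda y$ for moving paths past its elements.
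Their main theorem \cite[Theorem~6.6]{KPS} says that, for row-finite
$k$-graphs with no sources and under regularity hypotheses on $X$,
there is a functor taking $\Lambda$ to $C^*(\Lambda)$ and $X$ to a
$C^*(\Lambda)$--$C^*(\Gamma)$ correspondence $\Hh(X)$.

The proof in \cite{KPS} takes place inside the algebras of auxiliary
$(k+1)$-graphs. Each $\Hh(X)$ is a corner in the algebra of a linking
graph. To compose two morphs one builds a further graph from the
existence theorem for bundles, identifies three corners of its
algebra by the gauge-invariant uniqueness theorem, and appeals to
fullness of these corners.

Later work offers a second route. One can realise $k$-graph algebras
as Cuntz-Pimsner algebras of product systems \cite{RS}, regard a
$k$-morph as a covariant correspondence between these systems, and
apply the functoriality of the Cuntz-Pimsner construction. That
functoriality goes back to an idea of Schweizer \cite{Sch}, and was
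established by Albandik and Meyer \cite{AM}, Meyer and Sehnem
\cite{MS}, Sehnem \cite[Section~4]{Seh} and Ery\"uzl\"u \cite{Ery}.
This route is more general, but it needs the theory of product
systems and their covariant representations.

The purpose of this note is to show that neither apparatus is
needed. We describe $\Hh(X)$ by generators $\xi_x$ ($x \in X$) and
the relations
\[
\langle \xi_x, \xi_y\rangle = \delta_{x,y}\, s_{s(x)},
\qquad
s_\lambda \xi_y = \xi_x s_\gamma \quad\text{when } \lambda y = x\gamma.
\]
In Section~\ref{sec:functor} we show that these relations determine
exactly one correspondence. Both existence and uniqueness come from
the fact that two families with the same inner products differ by a
unitary. Functoriality (Theorem~\ref{thm:functor}) is then the
observation that the vectors $\xi_x \otimes \eta_y$ satisfy relations
of the same form. The only inputs are the universal property of
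$C^*(\Lambda)$ and the definition of the interior tensor product, and
the proof applies to all morphs between row-finite $k$-graphs with no
sources.

In Section~\ref{sec:linking} we check that the corner used in
\cite{KPS} is a correspondence with such generators. This gives
\cite[Theorem~6.6]{KPS} exactly as stated there
(Corollary~\ref{cor:KPS}). In Section~\ref{sec:CP} we deduce the
companion result \cite[Theorem~6.8]{KPS} on Cuntz-Pimsner algebras
by comparing universal properties; for other approaches to that
result see \cite{DEKQ, Fle}. No result of \cite{KPS} is used in our
proofs.

Several ingredients have precedents. Our module and the formula for
its left action appear in \cite[Proposition~6.7]{KPS}, where they are
derived from the corner. Building a left action directly from a
commutation rule is the idea behind \cite{AM, Dea, MS, Sch}, and
Proposition~\ref{prp:exists} is an elementary instance of it. The
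bridging bimodules of \cite{HMPS} are an algebraic counterpart, and
the second relation above has the same shape as the one in
Nekrashevych's bimodule of a self-similar group \cite{Nek}. Our
contribution is to take the two relations as a characterisation of
$\Hh(X)$, and the short proof which results.

\section{Preliminaries}\label{sec:prelims}

\subsection{Higher-rank graphs and their \texorpdfstring{$C^*$}{C*}-algebras}

Fix $k \ge 0$. A \emph{$k$-graph} is a nonempty countable category
$\Lambda$ with a functor $d : \Lambda \to \NN^k$ such that, if
$d(\lambda) = m+n$, then $\lambda$ factors uniquely as $\mu\nu$ with
$d(\mu) = m$ and $d(\nu) = n$. We put $\Lambda^n = d^{-1}(n)$,
identify $\Lambda^0$ with the set of objects, and write $r$ and $s$
for range and source. For a set $E$ with a range map, $vE$ means
$E \cap r^{-1}(v)$. The graph is \emph{row-finite with no sources} if
every $v\Lambda^n$ is finite and nonempty. \emph{Throughout, the
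$k$-graphs $\Lambda$, $\Gamma$ and $\Omega$ are of this kind.}

The algebra $C^*(\Lambda)$ is generated by a universal
\emph{Cuntz-Krieger $\Lambda$-family} $\{s_\lambda : \lambda \in
\Lambda\}$, meaning that
\begin{itemize}
\item[(CK1)] the $s_v$, $v \in \Lambda^0$, are mutually orthogonal
    projections;
\item[(CK2)] $s_\lambda s_\mu = s_{\lambda\mu}$ if $s(\lambda) = r(\mu)$;
\item[(CK3)] $s_\lambda^* s_\lambda = s_{s(\lambda)}$; and
\item[(CK4)] $s_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^*$
    for $v \in \Lambda^0$ and $n \in \NN^k$.
\end{itemize}
Projections whose sum is a projection are mutually orthogonal, so
\begin{equation}\label{eq:orth}
s_\lambda^* s_\mu = \delta_{\lambda,\mu}\, s_{s(\lambda)}
\quad\text{if } d(\lambda) = d(\mu).
\end{equation}

\subsection{\texorpdfstring{$C^*$}{C*}-correspondences}

Our reference for Hilbert modules is \cite{Lan}. An
\emph{$A$--$B$ correspondence} is a right Hilbert $B$-module $H$ with
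a homomorphism $\varphi : A \to \Ll(H)$; we write $a\xi$ for
$\varphi(a)\xi$. It is \emph{nondegenerate} if $AH$ spans a dense
subspace. If $K$ is a $B$--$C$ correspondence, then $H \otimes_B K$
is the $A$--$C$ correspondence with $\xi b \otimes \eta = \xi \otimes
b\eta$ and $\langle \xi \otimes \eta, \xi' \otimes \eta'\rangle =
\langle \eta, \langle \xi,\xi'\rangle \eta'\rangle$. In the category
$\Cc$ of \cite{EKQR}, the arrows from $A$ to $B$ are the isomorphism
classes of nondegenerate $A$--$B$ correspondences, the identity at
$A$ is $[A]$, and $[K] \circ [H] = [H \otimes_B K]$.

The submodule \emph{generated} by a family $(\xi_i)$ is the closed
span of the sets $\xi_i B$. We write $\theta_{\xi,\eta}$ for the
operator $\zeta \mapsto \xi\langle\eta,\zeta\rangle$. If
$\langle\xi,\xi\rangle$ is a projection $p$, then $\xi p = \xi$.

\begin{lem}\label{lem:gram}
If $(\xi_i)$ and $(\eta_i)$ are families in Hilbert $B$-modules and
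$\langle\xi_i,\xi_j\rangle = \langle\eta_i,\eta_j\rangle$ for all
$i,j$, then $\xi_i \mapsto \eta_i$ determines a unitary between the
submodules they generate.
\end{lem}
\begin{proof}
The rule $\sum \xi_i b_i \mapsto \sum \eta_i b_i$ on finite sums
preserves inner products. So it is well defined and isometric, and it
has dense domain and dense range.
\end{proof}

\subsection{\texorpdfstring{$k$}{k}-morphs}

We recall the definitions of \cite[Section~3]{KPS}. For sets with
source and range maps, let $E * F = \{(e,f) : s(e) = r(f)\}$. A
\emph{$\Lambda$--$\Gamma$ morph} is a countable set $X$ with maps
$r : X \to \Lambda^0$ and $s : X \to \Gamma^0$ and a bijection
$\phi : X * \Gamma \to \Lambda * X$ satisfying the two conditions
below. We write $x\gamma = \lambda y$ to mean $\phi(x,\gamma) =
(\lambda,y)$.
\begin{itemize}
\item[(M1)] If $x\gamma = \lambda y$, then $d(\gamma) = d(\lambda)$,
    $r(x) = r(\lambda)$ and $s(\gamma) = s(y)$.
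\item[(M2)] If $x\gamma = \lambda y$ and $y\nu = \mu z$, then
    $x(\gamma\nu) = (\lambda\mu) z$.
\end{itemize}
In degree zero, $\phi$ amounts to a permutation of $X$. By (M2) this
permutation is idempotent, so it is the identity:
\begin{equation}\label{eq:unit}
x\,s(x) = r(x)\,x \quad\text{for all } x \in X.
\end{equation}
An isomorphism of morphs is a bijection preserving $r$, $s$ and
$\phi$.

If $Y$ is a $\Gamma$--$\Omega$ morph, give $X * Y$ the maps $r(x,y) =
r(x)$ and $s(x,y) = s(y)$, and the composite bijection $X * Y *
\Omega \to X * \Gamma * Y \to \Lambda * X * Y$. Thus
\begin{equation}\label{eq:product}
(x,y)\omega = \lambda(x',y') \iff
y\omega = \gamma y' \text{ and } x\gamma = \lambda x'
\text{ for some } \gamma \in \Gamma.
\end{equation}
Applying (M1) and (M2) in $Y$ and then in $X$ shows that $X * Y$ is a
$\Lambda$--$\Omega$ morph. This product respects isomorphism and is
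associative up to rebracketing. By \eqref{eq:unit}, the morphs
$I_\Lambda = \Lambda^0$, with $r = s = \operatorname{id}$ and rule
$r(\lambda)\lambda = \lambda s(\lambda)$, are units up to
isomorphism. We obtain a category $\Mm_k^{\mathrm{rf}}$ of row-finite
$k$-graphs with no sources, in which $[X]$ is an arrow from $\Gamma$
to $\Lambda$ and $[X] \circ [Y] = [X * Y]$.

The functor of \cite{KPS} is defined on the subcategory
$\Mm_k^{\maltese}$ given by the morphs for which
\begin{equation}\label{eq:reg}
r \text{ is surjective and finite-to-one, and } s \text{ is surjective.}
\tag{$\maltese$}
\end{equation}

\section{Bases and functoriality}\label{sec:functor}

In this section we prove the main theorem. The morphs need not
satisfy \eqref{eq:reg}.

\begin{dfn}\label{dfn:basis}
Let $X$ be a $\Lambda$--$\Gamma$ morph and $H$ a
$C^*(\Lambda)$--$C^*(\Gamma)$ correspondence. An \emph{$X$-basis} for
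$H$ is a family $(\xi_x)_{x \in X}$ in $H$ such that
\begin{itemize}
\item[(B1)] $\langle \xi_x, \xi_y\rangle = \delta_{x,y}\, s_{s(x)}$;
\item[(B2)] the $\xi_x$ generate $H$ as a right Hilbert module; and
\item[(B3)] $s_\lambda \xi_y = \xi_x s_\gamma$ whenever
    $\lambda y = x\gamma$.
\end{itemize}
\end{dfn}

By (B1), (B3) and \eqref{eq:unit}, an $X$-basis satisfies
\begin{equation}\label{eq:vertex}
s_{r(x)}\xi_x = \xi_x s_{s(x)} = \xi_x,
\qquad\text{and hence}\qquad
s_\lambda \xi_x = 0 \text{ if } s(\lambda) \ne r(x).
\end{equation}
In particular $H$ is nondegenerate.

\begin{lem}\label{lem:unique}
If $H$ and $H'$ have $X$-bases $(\xi_x)$ and $(\xi'_x)$, then $\xi_x
\mapsto \xi'_x$ determines an isomorphism of correspondences.
\end{lem}
\begin{proof}
Lemma~\ref{lem:gram} gives a unitary $U : H \to H'$ with $U\xi_x =
\xi'_x$. Since (B3) and \eqref{eq:vertex} prescribe every $s_\lambda
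\xi_y$, the homomorphisms $U\varphi(\cdot)U^*$ and $\varphi'$ agree on
the generators $s_\lambda$. So they are equal.
\end{proof}

\begin{prop}\label{prp:exists}
For every $\Lambda$--$\Gamma$ morph $X$ there is a correspondence
$\Hh(X)$ with an $X$-basis.
\end{prop}
\begin{proof}
Let $H = \bigoplus_{x \in X} s_{s(x)} C^*(\Gamma)$, and let $\xi_x$ be
the element $s_{s(x)}$ of the summand indexed by $x$. Then (B1) and
(B2) hold, and we must construct the left action.

For $(\lambda,y) \in \Lambda * X$, write $\lambda y = x\gamma$ and put
$\xi_{\lambda y} = \xi_x s_\gamma$. Let $H_\lambda$ be the submodule
generated by $\{\xi_{\lambda y} : y \in s(\lambda)X\}$. For a vertex
$v$, \eqref{eq:unit} shows that $H_v$ is generated by $\{\xi_y : y \in
vX\}$, so $H = \bigoplus_{v \in \Lambda^0} H_v$. Because $\phi$ is a
bijection satisfying (M1), equations (B1) and \eqref{eq:orth} give
\begin{equation}\label{eq:refine}
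\langle \xi_{\lambda y}, \xi_{\mu z}\rangle
 = \delta_{\lambda,\mu}\,\delta_{y,z}\, s_{s(y)}
\quad\text{if } d(\lambda) = d(\mu).
\end{equation}
We have $H_\lambda \subset H_{r(\lambda)}$ by (M1), and $\xi_x =
\sum_{\gamma \in s(x)\Gamma^n} (\xi_x s_\gamma) s_\gamma^*$ by (CK4)
in $C^*(\Gamma)$. Hence there are finite orthogonal decompositions
\begin{equation}\label{eq:decomp}
H_v = \bigoplus_{\lambda \in v\Lambda^n} H_\lambda
\qquad (v \in \Lambda^0,\ n \in \NN^k).
\end{equation}
In particular each $H_\lambda$ is an orthogonal summand of $H$.

By \eqref{eq:refine} and Lemma~\ref{lem:gram}, $\xi_y \mapsto
\xi_{\lambda y}$ is a unitary from $H_{s(\lambda)}$ onto $H_\lambda$.
Extend it by zero to a partial isometry $T_\lambda \in \Ll(H)$. Then
$T_v$ is the projection onto $H_v$, so the $T_\lambda$ satisfy (CK1)
and (CK3), and \eqref{eq:decomp} is (CK4). For (CK2), let $s(\lambda)
= r(\mu)$ and $z \in s(\mu)X$. Write $\mu z = y\nu$ and $\lambda y =
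x\gamma$. Then $(\lambda\mu)z = x(\gamma\nu)$ by (M2), so
\[
T_\lambda T_\mu \xi_z = T_\lambda \xi_y s_\nu = \xi_x s_\gamma s_\nu
 = T_{\lambda\mu}\xi_z.
\]
Both $T_\lambda T_\mu$ and $T_{\lambda\mu}$ annihilate the remaining
$\xi_z$. Thus $s_\lambda \mapsto T_\lambda$ defines a left action of
$C^*(\Lambda)$, and (B3) holds by construction.
\end{proof}

\begin{thm}\label{thm:functor}
For every $k \ge 0$ there is a contravariant functor
$\Mm_k^{\mathrm{rf}} \to \Cc$ which sends $\Lambda$ to $C^*(\Lambda)$
and $[X]$ to $[\Hh(X)]$.
\end{thm}
\begin{proof}
An isomorphism of morphs merely relabels a basis, so by
Lemma~\ref{lem:unique} the class $[\Hh(X)]$ depends only on $[X]$.
The family $(s_v)_{v \in \Lambda^0}$ is an $I_\Lambda$-basis for
$C^*(\Lambda)$, so identities are preserved.

Let $X$ be a $\Lambda$--$\Gamma$ morph and $Y$ a $\Gamma$--$\Omega$
morph, and let $(\xi_x)$ and $(\eta_y)$ be the bases of $\Hh(X)$ and
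$\Hh(Y)$. We claim that $(\xi_x \otimes \eta_y)_{(x,y) \in X*Y}$ is
an $(X*Y)$-basis for $\Hh(X) \otimes_{C^*(\Gamma)} \Hh(Y)$. For (B1),
use \eqref{eq:vertex} to compute
\[
\langle \xi_x \otimes \eta_y, \xi_{x'} \otimes \eta_{y'}\rangle
 = \delta_{x,x'}\langle \eta_y, s_{s(x')}\eta_{y'}\rangle
 = \delta_{x,x'}\,\delta_{y,y'}\, s_{s(y)}.
\]
For (B2), the identity $\xi_x b \otimes \eta = \xi_x \otimes b\eta$
shows that the vectors $\xi_x \otimes \eta_y$ with $x \in X$ and $y
\in Y$ generate, and by \eqref{eq:vertex} those with $s(x) \ne r(y)$
vanish. For (B3), in the notation of \eqref{eq:product},
\[
s_\lambda \xi_{x'} \otimes \eta_{y'}
 = \xi_x s_\gamma \otimes \eta_{y'}
 = \xi_x \otimes s_\gamma \eta_{y'}
 = \xi_x \otimes \eta_y s_\omega.
\]
Now Lemma~\ref{lem:unique} gives $\Hh(X*Y) \cong \Hh(X)
\otimes_{C^*(\Gamma)} \Hh(Y)$.
\end{proof}

For completeness we also recover the properties of $\Hh(X)$ listed in
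\cite[Proposition~6.4]{KPS}. If $s(\lambda)X$ is finite, then
evaluation on the basis gives
\begin{equation}\label{eq:compact}
\varphi(s_\lambda) = \sum_{y \in s(\lambda)X} \theta_{s_\lambda\xi_y,\,\xi_y}.
\end{equation}

\begin{prop}\label{prp:regular}
If $X$ satisfies \eqref{eq:reg}, then $\Hh(X)$ is full, and $\varphi$
is injective with range in the compact operators.
\end{prop}
\begin{proof}
Fullness follows from (B1) and surjectivity of $s$, and compactness
from \eqref{eq:compact}. For injectivity, let $\alpha$ denote the
gauge actions, $\alpha_z(s_\lambda) = z^{d(\lambda)}s_\lambda$ for $z
\in \TT^k$. We use two standard facts, both trivial if $k = 0$: vertex
projections are nonzero \cite[Theorem~3.15]{RSY}, and a homomorphism
of $C^*(\Lambda)$ is injective if it kills no $s_v$ and intertwines
$\alpha$ with an action on its range \cite[Theorem~3.4]{KP}. As $r$ is
surjective, each $\varphi(s_v)$ is nonzero. The bijections $U_z :
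\sum \xi_x b_x \mapsto \sum \xi_x \alpha_z(b_x)$ satisfy $\langle
U_z\xi, U_z\eta\rangle = \alpha_z(\langle\xi,\eta\rangle)$, so they
act by conjugation on $\Ll(\Hh(X))$. By (B3) and (M1), $U_z
\varphi(s_\lambda) U_z^{-1} = z^{d(\lambda)}\varphi(s_\lambda)$, as
required.
\end{proof}

This injectivity statement is our only use of a uniqueness theorem,
and no other proof in this note depends on it.

\section{Linking graphs}\label{sec:linking}

In this section we identify $\Hh(X)$ with the correspondence defined
in \cite{KPS}. From now on, $X$ is a $\Lambda$--$\Gamma$ morph
satisfying \eqref{eq:reg}.

Let $\Sigma$ be a $(k+1)$-graph, and let $\Delta$ be the $k$-graph of
its paths with degree in $\NN^k \times \{0\}$. Suppose that the edges
of $\Sigma$ of degree $(0,1)$ are the elements of $X$, with the same
ranges and sources, and that $x\gamma = \lambda y$ holds in $\Sigma$
exactly when it holds in the morph. Then $\Sigma$ is a \emph{linking
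graph} for $X$ if $\Delta = \Lambda \sqcup \Gamma$, and a \emph{skew
graph} for $X$ if $\Delta = \Lambda = \Gamma$. Such graphs are
constructed in \cite[Sections 4 and~5]{KPS}; our statements apply to
any of them. We treat the two kinds together in the next lemma.

In either case $\Sigma$ is row-finite. It is also locally convex: of
two edges with the same range and different degrees, each can be
extended by an edge of the other's degree, because $\Delta$ has no
sources and $r(X) = \Lambda^0$. So $C^*(\Sigma)$ is defined as in
\cite{RSY}, with generators which we call $S_\sigma$. The relations
are (CK1)--(CK4), except that $v\Sigma^p$ in (CK4) is replaced by the
set $v\Sigma^{\le p}$ of paths with range $v$ which have degree at
most $p$ and no proper extension of degree at most $p$. Here
\begin{equation}\label{eq:le}
v\Sigma^{\le (n,m)} = v\Sigma^{(n,j)},
\end{equation}
where $j = m$ in a skew graph, while in a linking graph $j =
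\min\{m,1\}$ for $v \in \Lambda^0$ and $j = 0$ for $v \in \Gamma^0$.

\begin{lem}\label{lem:presentation}
Let $\Sigma$ be a linking graph or a skew graph for $X$. Then
$C^*(\Sigma)$ is the universal $C^*$-algebra generated by a
Cuntz-Krieger $\Delta$-family $(t_\lambda)$ and elements $(w_x)_{x \in
X}$ such that
\begin{itemize}
\item[(a)] $w_x^* w_y = \delta_{x,y}\, t_{s(x)}$;
\item[(b)] $t_\lambda w_y = w_x t_\gamma$ whenever $\lambda y = x\gamma$; and
\item[(c)] $t_v = \sum_{x \in vX} w_x w_x^*$ for $v \in \Lambda^0$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:le}, the generators $t_\lambda = S_\lambda$ and $w_x =
S_x$ satisfy these relations. Conversely, let $t$ and $w$ satisfy
them. By (a) and (b), $t_{r(x)}w_x = w_x t_{s(x)} = w_x$. Each
$\sigma \in \Sigma$ factors uniquely as $\lambda x_1 \cdots x_j$ with
$\lambda \in \Delta$ and $x_i \in X$; put $u_\sigma = t_\lambda
w_{x_1} \cdots w_{x_j}$. The $u_\sigma$ inherit (CK1) from $t$. For
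(CK2), use (b) to move the $t$-factor of the second path to the left,
one $w$ at a time. Relation (CK3) follows from (CK3) for $t$ and (a).
For (CK4), sum $u_\sigma u_\sigma^*$ over the set \eqref{eq:le}: first
over $x_j, \dots, x_1$ by (c), and then over $\lambda$ by (CK4) for
$t$. So $S_\sigma \mapsto u_\sigma$ defines a homomorphism.
\end{proof}

Now let $\Sigma$ be a linking graph. The lemma gives homomorphisms
$i_\Lambda$ and $i_\Gamma$ from $C^*(\Lambda)$ and $C^*(\Gamma)$ to
$C^*(\Sigma)$, taking each $s_\sigma$ to $S_\sigma$. As for every
row-finite locally convex graph \cite[Section~3]{RSY},
\begin{equation}\label{eq:span}
C^*(\Sigma) = \clsp\{S_\mu S_\nu^* : s(\mu) = s(\nu)\}.
\end{equation}
So $P_\Lambda = \sum_{v \in \Lambda^0} S_v$ and $P_\Gamma = \sum_{v
\in \Gamma^0} S_v$ converge strictly to multiplier projections. The
correspondence of \cite[Definition~6.3]{KPS} is $P_\Lambda
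C^*(\Sigma) P_\Gamma$, with
\begin{equation}\label{eq:corner}
a \cdot \xi \cdot b = i_\Lambda(a)\,\xi\, i_\Gamma(b)
\qquad\text{and}\qquad
\langle\xi,\eta\rangle = i_\Gamma^{-1}(\xi^*\eta).
\end{equation}

\begin{prop}\label{prp:corner}
The map $i_\Gamma$ is an isomorphism onto $P_\Gamma C^*(\Sigma)
P_\Gamma$, so \eqref{eq:corner} defines a correspondence. This
correspondence has $(S_x)_{x \in X}$ as an $X$-basis, and is therefore
isomorphic to $\Hh(X)$.
\end{prop}
\begin{proof}
On $\Hh(X) \oplus C^*(\Gamma)$, define adjointable operators
\[
t_\lambda(\xi,b) = (s_\lambda\xi, 0), \qquad
t_\gamma(\xi,b) = (0, s_\gamma b), \qquad
w_x(\xi,b) = (\xi_x b, 0)
\]
for $\lambda \in \Lambda$, $\gamma \in \Gamma$ and $x \in X$; here
$w_x^*(\xi,b) = (0,\langle\xi_x,\xi\rangle)$. Relations (a), (b) and
(c) are (B1), (B3) and \eqref{eq:compact}. In the resulting
representation of $C^*(\Sigma)$, the element $i_\Gamma(b)$ acts on
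the second summand as multiplication by $b$. So $i_\Gamma$ is
injective.

A path with range in $\Gamma^0$ belongs to $\Gamma$, and a path with
source in $\Gamma^0$ and range in $\Lambda^0$ factors as $x\gamma$.
Hence \eqref{eq:span} gives
\[
P_\Gamma C^*(\Sigma) P_\Gamma = i_\Gamma(C^*(\Gamma)),
\qquad
P_\Lambda C^*(\Sigma) P_\Gamma
 = \clsp\{S_x\, i_\Gamma(b) : x \in X,\ b \in C^*(\Gamma)\}.
\]
The second equality is (B2), while (B1) and (B3) are (a) and (b).
Lemma~\ref{lem:unique} finishes the proof.
\end{proof}

Restricting Theorem~\ref{thm:functor} to $\Mm_k^{\maltese}$ now gives
the original statement.

\begin{cor}[{\cite[Theorem~6.6]{KPS}}]\label{cor:KPS}
For every $k \ge 0$, sending $\Lambda$ to $C^*(\Lambda)$, and $[X]$ to
$[P_\Lambda C^*(\Sigma) P_\Gamma]$ for any linking graph $\Sigma$ of
$X$, defines a contravariant functor $\Mm_k^{\maltese} \to \Cc$.
\end{cor}

\section{Endomorphs and Cuntz-Pimsner algebras}\label{sec:CP}

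Let $H$ be an $A$--$A$ correspondence on which $A$ acts by compact
operators. A \emph{representation} of $H$ in a $C^*$-algebra $D$
consists of a homomorphism $\pi : A \to D$ and a linear map $\psi : H
\to D$ with $\psi(a\xi b) = \pi(a)\psi(\xi)\pi(b)$ and
$\psi(\xi)^*\psi(\eta) = \pi(\langle\xi,\eta\rangle)$. It induces a
homomorphism $\psi^{(1)} : \Kk(H) \to D$ with
$\psi^{(1)}(\theta_{\xi,\eta}) = \psi(\xi)\psi(\eta)^*$, and it is
\emph{covariant} if $\psi^{(1)} \circ \varphi = \pi$. The
Cuntz-Pimsner algebra $\Oo_H$ is generated by a universal covariant
representation $(j_H, j_A)$; see \cite{Pim}.

\begin{thm}[{\cite[Theorem~6.8]{KPS}}]\label{thm:CP}
Let $X$ be a $\Lambda$--$\Lambda$ morph satisfying \eqref{eq:reg},
and let $\Sigma = \Lambda \times_X \NN$ be its skew graph. There is an
isomorphism $\Oo_{\Hh(X)} \to C^*(\Sigma)$ taking
$j_{C^*(\Lambda)}(s_\lambda)$ to $S_\lambda$ and $j_{\Hh(X)}(\xi_x)$
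to $S_x$.
\end{thm}
\begin{proof}
We show that $t_\lambda = \pi(s_\lambda)$ and $w_x = \psi(\xi_x)$
define a bijection between covariant representations $(\psi,\pi)$ and
the families $(t,w)$ of Lemma~\ref{lem:presentation}. By (B2), $(t,w)$
determines $(\psi,\pi)$ and generates the same $C^*$-algebra, so the
theorem will follow from the two universal properties.

Given $(\psi,\pi)$, relations (a) and (b) follow from (B1) and (B3),
and (c) follows from covariance and \eqref{eq:compact}.

Given $(t,w)$, let $\pi$ be the homomorphism determined by $t$, and
set $\psi(\sum \xi_x a_x) = \sum w_x\pi(a_x)$ on finite sums. By (a),
$\psi(\xi)^*\psi(\eta) = \pi(\langle\xi,\eta\rangle)$. So $\psi$ is
well defined, and it extends to a contractive right-module map on
$\Hh(X)$ with $\psi(\xi_x) = w_x$. By (b) and \eqref{eq:vertex},
$\psi(s_\lambda\xi) = t_\lambda\psi(\xi)$ for all $\xi$. To treat
$s_\lambda^*$, recall from \eqref{eq:decomp} that the vectors
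$s_\mu\xi_y$ with $d(\mu) = d(\lambda)$ and $s(\mu) = r(y)$ generate
$\Hh(X)$. For these, \eqref{eq:orth} gives
\[
\psi(s_\lambda^* s_\mu\xi_y) = \delta_{\lambda,\mu}\, w_y
 = t_\lambda^* t_\mu w_y = t_\lambda^*\psi(s_\mu\xi_y).
\]
Thus $(\psi,\pi)$ is a representation. Finally, \eqref{eq:compact} and
(c) give
\[
\psi^{(1)}(\varphi(s_\lambda))
 = t_\lambda \sum_{y \in s(\lambda)X} w_y w_y^* = \pi(s_\lambda),
\]
so it is covariant.
\end{proof}

\end{document}
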